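\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{problemnonumber}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[The optimal Jordan bound and a non-Jordan affine variety]
{The optimal Jordan bound for Lie groups and\\ an affine variety with non-Jordan automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the largest Jordan constant of a connected $n$-dimensional real Lie group is exactly $60^{\fl{n/3}}$, for every $n$. The same holds for connected algebraic groups in characteristic zero. We also show that the Jordan property does not extend to connected groups of infinite dimension: there is a smooth affine fourfold $X$ for which $\Aut(X)^0$ is not Jordan. This answers a question of Popov.
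\end{abstract}

\maketitle

\subsection*{1.\;Introduction}
The following terminology is due to V.\,L.\;Popov \cite{P1}.

\begin{definition}
The {\it Jordan constant} $J_G$ of a group $G$ is the least $J\leqslant\infty$ such that each finite subgroup of $G$ has a normal abelian subgroup of index at most $J$. One calls $G$ {\it Jordan} if $J_G<\infty$. The supremum of the orders of finite subgroups of $G$ is denoted by $b_G$, and $G$ is {\it bounded} if $b_G<\infty$.
\end{definition}

By Jordan's theorem, $J(m):=J_{{\rm GL}_m(\mathbb C)}$ is finite. M.\;Collins determined these numbers \cite{Co1} and treated the orthogonal and symplectic groups in \cite{Co3}. Throughout, varieties and algebraic groups are taken over an algebraically closed field $k$ of characteristic zero, and $G^0$ stands for the identity component of $G$.

W.\;Boothby and H.-C.\;Wang \cite{BW} showed that connected Lie groups are Jordan, with a bound given by a ratio of volumes. S.\;Meng and D.-Q.\;Zhang \cite{MZ} bounded the Jordan constant of a connected algebraic group in terms of its dimension. Popov then obtained the following

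\begin{theorem}[{\cite{P3}}]\label{old}
If $G$ is a real Lie group of dimension $n$ and $b:=b_{G/G^0}$ is finite, then $J_G\leqslant b\,J\big(n(2^n+10)\big)^{b}$.
\end{theorem}

This bound is doubly exponential in $n$ and exponential in $b$. Here we replace it by
\[
J_G\leqslant b\cdot 60^{\fl{n/3}},
\]
which is attained by a connected group in every dimension (Theorem \ref{main} and Corollary \ref{max}). Moreover, $n$ may be replaced by the dimension of the semisimple part of a maximal compact subgroup, and the abelian subgroup may be taken inside a torus. The optimal bound for algebraic groups follows (Theorem \ref{ag}).

Embedding into ${\rm GL}_m$ cannot give this result: for ${\sf E}_8$ it yields at best $249!$, while $60^{82}$ is needed. We argue instead by induction over subgroups of maximal rank. The classification of finite simple groups enters through the results quoted in Section 2.

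For a projective variety $X$, the group $\Aut(X)^0$ is algebraic, hence Jordan, and in fact all of $\Aut(X)$ is Jordan \cite{MZ}. For noncomplete $X$, the group $\Aut(X)^0$ can be infinite-dimensional. Popov posed the following problem in \cite{P2} and recorded it as open in \cite{P3}; see \cite{BZ} for partial results.

\begin{problemnonumber}
Decide whether $\Aut(X)$ can fail to be Jordan for an irreducible variety $X$, and in particular for an affine one.
\end{problemnonumber}

In Section 4, which is independent of Sections 2 and 3, we show that it can. Even $\Aut(X)^0$ is non-Jordan for a suitable smooth affine fourfold (Theorem \ref{aff}). Section 5 contains applications of the optimal bound to complex and Riemannian manifolds.

\subsection*{2.\;Lie groups}
A subgroup of a Lie group is called {\it toral} if it lies in a compact torus.

In the first two lemmas, $\mathfrak k$ is a compact simple Lie algebra of rank $r$, with the Euclidean norm given by the Killing form, $K=\Aut(\mathfrak k)^0\subset {\rm O}(\mathfrak k)$ is its adjoint group, and $f=|\pi_1(K)|$. Using the operator norm, put
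\[
\Omega:=\{\exp X\mid X\in\mathfrak k,\ \|\ad X\|<\pi/3\}\subset K.
\]
This set is stable under conjugation by $\Aut(\mathfrak k)$. The next lemma is essentially in \cite{BW} and goes back to Bieberbach and Frobenius. We include a proof because the constant matters.

\begin{lemma}\label{comm}
For every finite subgroup $F$ of $\Aut(\mathfrak k)$, the set $F\cap\Omega$ generates a normal toral subgroup of $F$.
\end{lemma}

\begin{proof}
Let $a,b\in F\cap\Omega$. Then $\lambda:=\|a-1\|<1$. Let $d$ be the bi-invariant Riemannian distance on $K$. The map $\exp\colon\mathfrak k\to K$ does not increase distances, because $|(1-e^{-it})/t|\leqslant1$ for real $t$. Given $y\in K$, write $y=ca$ with $c=\exp Y$ and $|Y|=d(y,a)$. Then
\[
d(yay^{-1},a)=d(c,aca^{-1})\leqslant |Y-a(Y)|\leqslant\lambda\, d(y,a).
\]
Hence the sequence $b_0=b$, $b_{j+1}=b_jab_j^{-1}$ converges to $a$. It lies in the finite set $F\cap\Omega$, so $b_j=a$ for large $j$.

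Suppose that $b_{j+1}$ commutes with $a$, and let $V\subset\mathfrak k\otimes\mathbb C$ be an eigenspace of $a$. Then $b_jV$ is an eigenspace of $b_{j+1}$, so it is spanned by eigenvectors of $a$. Since $b_j\in\Omega$, we have ${\rm Re}\langle b_jv,v\rangle>0$ for $v\neq0$. So none of these eigenvectors is orthogonal to $V$, and therefore all of them lie in $V$. Thus $b_j$ commutes with $a$. By descending induction, $b$ commutes with $a$.

Finally, if $a=\exp X$ and $\|\ad X\|<\pi/3$, then $\ad X$ is a polynomial in $a$. So the logarithms of the elements of $F\cap\Omega$ commute, and they lie in the Lie algebra of one torus. Normality is clear.
\end{proof}

\begin{lemma}\label{mink}
If $B$ is a finite toral subgroup of $K$ and $B\cap\Omega=\{1\}$, then $|B|\leqslant 12^r/f$.
\end{lemma}

\begin{proof}
Let $T\supset B$ be a maximal torus with Lie algebra $\mathfrak t$, and let $D=\{X\in\mathfrak t\mid \|\ad X\|<2\pi\}$. Up to a null set, $D$ is the union of the images of the fundamental alcove under the Weyl group. This union is a fundamental domain for the coroot lattice, so ${\rm vol}\,D=f\,{\rm vol}\,T$. The lattice $\exp^{-1}(B)\subset\mathfrak t$ has covolume ${\rm vol}\,T/|B|$ and has no nonzero point in the symmetric convex set $\frac16D$. By Minkowski's theorem, $6^{-r}f\leqslant 2^r/|B|$.
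\end{proof}

We need the following information on $J(m)$. By \cite[Cor.\;1.7]{Ro} (see also \cite{Co1}),
\begin{equation}\label{Jm}
J(m)\leqslant 60^{m-1}\ \text{ for } m\leqslant150,\qquad
J(m)\leqslant\max\{60^{m-1},(m+1)!\}\leqslant m^m\ \text{ for } m>150.
\end{equation}
By \cite{Co2}, the image in ${\rm PGL}_d(\mathbb C)$ of a finite primitive subgroup of ${\rm GL}_d(\mathbb C)$ has order at most $c_d$, where
\begin{center}
\begin{tabular}{c||c|c|c|c|c|c|c|c}
$d$&1&2&3&4&5&6&7&8\\ \hline
$c_d$&1&60&360&25920&25920&6531840&1451520&348364800
\end{tabular}
\end{center}

\begin{lemma}\label{small}
We have $J(4)<60^3$, $J(7)<60^4$, and $J(8)<2\cdot60^5$. A finite subgroup of ${\rm GL}_3(\mathbb C)$ that is not primitive has an abelian subgroup of index at most $60$.
\end{lemma}

\begin{proof}
Given a finite $F\subset{\rm GL}_m(\mathbb C)$, write $\mathbb C^m$ as a direct sum of as many nonzero subspaces permuted by $F$ as possible. The stabilizer of each summand acts on it primitively. The elements acting by a scalar on every summand form a normal abelian subgroup. Its index is at most $\prod_d c_d^{m_d}m_d!$, where $m_d$ is the number of summands of dimension $d$.

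For $m=4,7,8$ this product is largest for the partitions $4$, $4+3$, $4+4$, where it equals $25920$, $9331200$, $1343692800$ respectively. For the partitions $2+1$ and $1+1+1$ it equals $60$ and $6$.
\end{proof}

For an adjoint compact simple group $K$ of exceptional type and rank $r$, we use four known facts.
\begin{enumerate}[\hskip 2.2mm\rm(E1)]
\item Elementary abelian $p$-subgroups of $K$ have rank at most $r+1$ \cite{CS}.
\item They are toral if $p>5$, and for type ${\sf G}_2$ if $p>2$ \cite{Bor}.
\item Every nonabelian finite simple subgroup $S$ of $K$ has $|\Aut(S)|<60^6$. This is read off from the list of such subgroups in \cite{LS}, reproduced in the first table of \cite{Li}. The largest value is $1045094400$, for $S=\Omega_8^+(2)$.
\item Proper closed connected subgroups of maximal rank in $K$ have dimension at most the number $h$ in the following table \cite{BdS}.
\end{enumerate}
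\begin{center}
\begin{tabular}{c||c|c|c|c|c}
type of $K$&${\sf G}_2$&${\sf F}_4$&${\sf E}_6$&${\sf E}_7$&${\sf E}_8$\\ \hline
$h$&8&36&46&79&136\\
$\fl{h/3}$&2&12&15&26&45\\
$\fl{(\dim K)/3}$&4&17&26&44&82
\end{tabular}
\end{center}

We first treat compact groups. The induction requires allowing disconnected ones.

\begin{theorem}\label{cpt}
Let $G$ be a compact Lie group, $K=G^0$, and $s=\dim[K,K]$. Every finite subgroup $F$ of $G$ has a normal toral subgroup $A$ such that
\[
[F\cap K:A]\leqslant 60^{\fl{s/3}}.
\]
If $K$ has a simple factor of type other than ${\sf A}_1$, the inequality can be made strict.
\end{theorem}

\begin{proof}
We use induction on $s$ and put $\Gamma=F\cap K$. For $s=0$, take $A=\Gamma$.

\smallskip
{\it Step} 1: {\it reduction to simple groups.}
Write $K/Z(K)=\prod_i K_i$, where the $K_i$ are adjoint simple groups of dimensions $n_i$, so that $\sum n_i=s$. The group $F$ permutes these factors by conjugation. Let $F_i$ be the image in $\Aut(K_i)$ of the stabilizer of $K_i$ in $F$. The projection $\pi_i\colon K\to K_i$ maps $\Gamma$ into $F_i\cap K_i$.

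Suppose that the theorem holds for each $F_i\subset\Aut(K_i)$. Choose the corresponding subgroup $A_i$ for one index in each $F$-orbit, and transport it by $F$ to the other indices. This is unambiguous, since $A_i$ is normal in $F_i$. Then
\[
A:=\{\gamma\in\Gamma\mid \pi_i(\gamma)\in A_i\text{ for all }i\}
\]
is normal in $F$. It is toral, because the preimage of a maximal torus of $K/Z(K)$ is a maximal torus of $K$. Finally,
\[
[\Gamma:A]\leqslant\prod_i[F_i\cap K_i:A_i]\leqslant\prod_i60^{\fl{n_i/3}}\leqslant60^{\fl{s/3}},
\]
and the inequality is strict if it is strict for one factor.

So we may assume that $G=\Aut(\mathfrak k)$, where $\mathfrak k$ is simple of dimension $s$ and rank $r$. If $r=1$, then $G={\rm SO}(3)$, and $F$ either has order at most $60$ or has a cyclic subgroup of index at most $2$. From now on $r\geqslant2$, and we must prove the strict inequality.

\smallskip
{\it Step} 2: {\it the case where $F$ has a normal toral subgroup $B\neq\{1\}$.}
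Let $T\supset B$ be a maximal torus, and let $H$ be the identity component of the centralizer of $B$ in $K$. Then $H$ contains $T$ and is normalized by $F$. Also $H\neq K$, since $K$ has trivial center. Put $c=\dim K/H$. As $K$ acts on $K/H$ faithfully by isometries, $8\leqslant s\leqslant c(c+1)/2$, so $c\geqslant4$.

Let $W$ and $W_H$ be the Weyl groups of $K$ and $H$. The conjugacy of maximal tori of $H$ gives $[N_K(H):H]\leqslant[W:W_H]$. The latter index is the number of Weyl chambers of $K$ contained in one chamber of $H$. These chambers are distinguished by the signs of the $c/2$ positive roots of $K$ that are not roots of $H$. Since $c\leqslant5\fl{c/3}$, we get
\[
[\Gamma:F\cap H]\leqslant 2^{c/2}<60^{\fl{c/3}}.
\]
Apply the induction hypothesis to the compact group $FH$. It gives a normal toral subgroup $A$ of $F$ with $[F\cap H:A]\leqslant60^{\fl{(s-c)/3}}$. Hence $[\Gamma:A]<60^{\fl{s/3}}$.

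\smallskip
In the remaining steps, $F$ has no nontrivial normal toral subgroup. Then $F\cap\Omega=\{1\}$ by Lemma \ref{comm}, and Lemma \ref{mink} gives
\begin{equation}\label{tor}
|B|\leqslant12^r/f\quad\text{for every toral subgroup $B$ of $\Gamma$.}
\end{equation}
We shall prove that
\begin{equation}\label{goal}
|\Gamma|<60^{\fl{s/3}}.
\end{equation}

{\it Step} 3: {\it classical types.}
Here $K$ is the quotient by its center of one of the groups ${\rm SU}(m)$ with $m\geqslant3$, ${\rm Sp}(r)\subset{\rm SU}(m)$ with $m=2r\geqslant4$, or ${\rm SO}(m)$ with $m\geqslant7$. The preimage $\widetilde\Gamma$ of $\Gamma$ has a normal abelian subgroup $\widetilde A$ of index at most $J(m)$.

In the unitary and symplectic cases, $\widetilde A$ is toral. In the orthogonal case, $\mathbb R^m$ is an orthogonal sum of planes on which $\widetilde A$ acts by rotations and lines on which it acts by signs. So the squares in $\widetilde A$ form a toral subgroup. Its index in $\widetilde A$ is at most $2^m$, because $\widetilde A$ is generated by $m$ elements.

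Let $m>150$. Then \eqref{Jm} and \eqref{tor} give $|\Gamma|\leqslant(24m)^m<60^{m(m-2)/6}$. This implies \eqref{goal}, since $s\geqslant m(m-1)/2$. Now let $m\leqslant150$.

In the symplectic case, $\Aut(\mathfrak k)$ is connected, so $F=\Gamma$. The image of $\widetilde A$ is therefore normal in $F$, hence trivial, and $|\Gamma|\leqslant J(2r)$. For $r=2$ we have $s=10$, and Lemma \ref{small} applies. For $r\geqslant3$ we have $|\Gamma|\leqslant60^{2r-1}$, while $s/3=r(2r+1)/3\geqslant2r+1$.

In the unitary case with $r\geqslant3$, we have $|\Gamma|\leqslant12^r60^r<60^{2r-1}$, and $2r-1\leqslant r(r+2)/3=s/3$. For $r=2$ we have $s=8$ and $f=3$. If $\widetilde\Gamma$ is primitive, then $|\Gamma|\leqslant360$. Otherwise Lemma \ref{small} and \eqref{tor} give $|\Gamma|\leqslant48\cdot60<60^2$.

In the orthogonal case, $f\geqslant2$ and $m\leqslant2r+1$, so $|\Gamma|\leqslant48^rJ(m)$. For $m=7$ and $m=8$ we have $s=21$ and $s=28$, and Lemma \ref{small} gives respectively
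\[
|\Gamma|<48^3\cdot60^4<60^7,\qquad |\Gamma|<2\cdot48^4\cdot60^5<60^9.
\]
For $m\geqslant9$ we have $|\Gamma|<60^{r+m-1}$, and $r+m-1\leqslant m(m-1)/6=s/3$.

\smallskip
{\it Step} 4: {\it exceptional types.}
Suppose first that $\Gamma$ has a nontrivial normal abelian subgroup. Then the center of its Fitting subgroup contains a nontrivial elementary abelian $p$-subgroup $P$ that is characteristic in $\Gamma$. Being normal in $F$, the group $P$ is not toral. By (E1) and (E2), $|P|\leqslant5^{r+1}$, and $|P|\leqslant8$ for type ${\sf G}_2$.

Take $x\in P\setminus\{1\}$, and let $C$ be its centralizer in $K$. Then $C^0$ is a proper subgroup of maximal rank. Moreover, $[C:C^0]\leqslant f$, because centralizers of elements in the universal cover of $K$ are connected \cite{Bor}. By induction and (E4), $\Gamma\cap C^0$ has a toral subgroup of index at most $60^{\fl{h/3}}$. The $\Gamma$-conjugacy class of $x$ lies in $P$, so \eqref{tor} yields
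\[
|\Gamma|\leqslant|P|\cdot|\Gamma\cap C|\leqslant|P|\cdot12^r\cdot60^{\fl{h/3}}.
\]
For ${\sf G}_2$ this is at most $1152\cdot60^2<60^4$. For ${\sf F}_4,{\sf E}_6,{\sf E}_7,{\sf E}_8$ it is at most $5\cdot60^{r+\fl{h/3}}$, with exponents $16,21,33,53$ respectively. By the table, \eqref{goal} holds.

Now suppose that $\Gamma$ has no nontrivial normal abelian subgroup. For ${\sf G}_2\subset{\rm GL}_7(\mathbb C)$ this gives $|\Gamma|\leqslant J(7)<60^4$. For the other types, write the socle of $\Gamma$ as $S_1\times\dots\times S_q$, with the $S_i$ nonabelian simple. The group $\Gamma$ acts faithfully on its socle. Each $S_i$ contains $(\mathbb Z/2)^2$, so $2q\leqslant r+1\leqslant9$ by (E1). Now (E3) gives
\[
|\Gamma|\leqslant q!\prod_i|\Aut(S_i)|<60^{6q+1}.
\]
For ${\sf F}_4,{\sf E}_6,{\sf E}_7,{\sf E}_8$ the exponent is at most $13,19,25,25$ respectively. So \eqref{goal} holds again.
\end{proof}

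For a real Lie group $G$, put $s(G):=\dim[K,K]$, where $K$ is a maximal compact subgroup of $G^0$. Clearly $s(G)\leqslant\dim G$.

\begin{theorem}\label{main}
Let $G$ be a finite-dimensional real Lie group for which $b:=b_{G/G^0}$ is finite.
\begin{enumerate}[\hskip 2.2mm\rm(i)]
\item Every finite subgroup of $G$ has a normal toral subgroup of index at most $b\cdot60^{\fl{s(G)/3}}$. In particular,
\[
J_G\leqslant b\cdot60^{\fl{s(G)/3}}.
\]
\item If $G$ is connected, then $J_G=60^{\fl{s(G)/3}}$ if and only if all simple factors of its maximal compact subgroup are of type ${\sf A}_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F\subset G$ be finite. The Lie group $FG^0$ has finitely many components. By \cite[Chap.\;XV, Thm.\;3.1]{Ho}, $F$ lies in a maximal compact subgroup $M$ of $FG^0$, and $K:=M^0=M\cap G^0$ is maximal compact in $G^0$. Since $[F:F\cap K]\leqslant b$, Theorem \ref{cpt} applied to $M$ gives (i) and the ``only if'' part of (ii).

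Conversely, suppose that $K/Z(K)={\rm SO}(3)^q$. Let $I\subset{\rm SU}(2)$ be the binary icosahedral group. The image of $I^q$ under the covering ${\rm SU}(2)^q\to[K,K]$ is a finite group that maps onto ${\rm Alt}_5^q$. Its normal abelian subgroups lie in the kernel of this map, so they have index at least $60^q$.
\end{proof}

\begin{corollary}\label{max}
For every $n\geqslant0$, the maximum of $J_G$ over all connected $n$-dimensional real Lie groups $G$ equals $60^{\fl{n/3}}$.
\end{corollary}

\begin{proof}
The bound is attained by $G_n:={\rm SO}(3)^q\times\mathbb R^{n-3q}$, where $q=\fl{n/3}$.
\end{proof}

\begin{remark}
The factor $b$ is optimal as well. Take $G=G_n\times S$ with $S$ nonabelian simple of order $b$. Alternatively, for any $b\leqslant q$, take $G=G_n\rtimes\mathbb Z/b$, where $\mathbb Z/b$ cyclically permutes $b$ of the factors ${\rm SO}(3)$. In both cases $G$ contains a subgroup of order $b\cdot60^q$ with no nontrivial normal abelian subgroup.
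\end{remark}

\subsection*{3.\;Algebraic groups}
Because Theorem \ref{main} involves $s(G)$ rather than $\dim G$, nothing is lost in passing from complex to real dimension.

\begin{theorem}\label{ag}
Every $n$-dimensional algebraic group $G$ over $k$, affine or not, satisfies
\[
J_G\leqslant[G:G^0]\cdot60^{\fl{n/3}}.
\]
For every $n$, equality holds for some connected $G$.
\end{theorem}

\begin{proof}
The group $G$, its components, and the points of a given finite subgroup are defined over a finitely generated subfield of $k$. This subfield embeds in $\mathbb C$, so we may take $k=\mathbb C$.

Let $\mathfrak s$ be a compact semisimple real subalgebra of ${\rm Lie}\,G$. If $X\in\mathfrak s\cap i\mathfrak s$, then both $\ad X$ and $i\,\ad X$ are diagonalizable on ${\rm Lie}\,G$ with imaginary eigenvalues. Hence $\ad X=0$, and so $X=0$. Thus $s(G)\leqslant n$, and Theorem \ref{main} applies. Equality holds for ${\rm PGL}_2^q\times\mathbb G_a^{n-3q}$ with $q=\fl{n/3}$, since this group contains ${\rm Alt}_5^q$.
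\end{proof}

\subsection*{4.\;Automorphism groups of affine varieties}
A {\it family} of isomorphisms $X\to X'$ is an isomorphism $U\times X\to U\times X'$ over an irreducible variety $U$. The automorphisms of $X$ that occur in a family together with the identity form a normal subgroup $\Aut(X)^0$ of $\Aut(X)$; see \cite{Ra}. We show that Theorem \ref{ag} has no analogue for these connected groups.

\begin{theorem}\label{aff}
There is a smooth irreducible affine variety $X$ of dimension $4$ such that, for every prime $\ell$, the group $\Aut(X)^0$ contains a nonabelian subgroup of order $\ell^3$. Consequently, neither $\Aut(X)^0$ nor $\Aut(X)$ is Jordan.
\end{theorem}

The finite groups come from theta groups, which Yu.\;Zarhin \cite{Za} used for birational transformations. B.\;Csik\'os, L.\;Pyber, and E.\;Szab\'o \cite{CPS} made them act on a single smooth manifold by exploiting the topological triviality of certain bundles. To do this algebraically, we combine Jouanolou's affine torsors \cite{Jou} with Danielewski's fiber product trick \cite{Da}.

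Fix an elliptic curve $E$, and denote by $\tau_u$ the translation by $u\in E$. Vector bundles are identified with their total spaces, and tensor products of line bundles are written multiplicatively. We shall repeatedly use that, over an affine variety, torsors under line bundles have sections and exact sequences of vector bundles split.

\begin{definition}
A {\it triple} $D=(N,Y,V)$ consists of
\begin{enumerate}[\hskip 2.2mm\rm(i)]
\item a line bundle $N$ on $E$;
\item a torsor $Y\to E$ under the additive group of $N$, such that $Y$ is an affine variety;
\item a direct sum $V$ of two line bundles on $E$, with an isomorphism $\det V\cong N^{-1}$.
\end{enumerate}
An {\it automorphism of $D$ over $\tau_u$} is a compatible system of automorphisms of the bundles $N$, $V$ and the torsor $Y$, all covering $\tau_u$. We put $X_D:=Y\times_EV$.
\end{definition}

The variety $X_D$ is a vector bundle over the affine surface $Y$, so it is a smooth irreducible affine fourfold. Automorphisms of $D$ act on it.

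\begin{lemma}\label{heis}
For every prime $\ell$, there are a triple $D_\ell$ and a nonabelian group of order $\ell^3$ that acts on $D_\ell$ by automorphisms over translations and acts faithfully on $X_{D_\ell}$.
\end{lemma}

\begin{proof}
The complement $Q$ of the diagonal in $\mathbf P^1\times\mathbf P^1$ is affine, since the diagonal is ample. The first projection $Q\to\mathbf P^1$ is a locally trivial $\mathbf A^1$-bundle, hence a torsor under a line bundle. Fix a finite morphism $\nu\colon E\to\mathbf P^1$. Let $Y$ and $N$ be the pullbacks of this torsor and this line bundle under $e\mapsto\nu(\ell e)$. Then $Y$ is finite over $Q$, hence affine. The $\ell$-torsion subgroup $E[\ell]$ acts compatibly on $E$, $N$, and $Y$.

Let $L$ be a line bundle of degree $\ell$ on $E$. Its automorphisms covering translations form a central extension of $E[\ell]$ by $k^*$ with nondegenerate commutator pairing \cite[\S23]{Mu}. Lift a basis of $E[\ell]$ to elements $a,b$ of this extension, rescaled so that $a^\ell=b^\ell=1$. Their commutator is a primitive $\ell$th root of unity, so they generate a nonabelian group of order $\ell^3$.

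This group acts faithfully on $L$, and it acts on $N$ and $Y$ through $E[\ell]$. It remains to take $V=L\oplus L^{-1}N^{-1}$.
\end{proof}

\begin{lemma}\label{iso}
For any triples $D=(N,Y,V)$ and $D'=(N',Y',V')$, the varieties $X_D$ and $X_{D'}$ are isomorphic over $E$.
\end{lemma}

\begin{proof}
Put $R=(NN')^{-1}$ and $Z=Y\times_EY'\times_ER$. Consider the four bundles
\begin{equation}\label{four}
V,\quad N'\oplus R;\qquad V',\quad N\oplus R.
\end{equation}
The first two have determinant $N^{-1}$, and the last two have determinant $N'^{-1}$. Fix a line bundle $P$ so negative that, for each $W$ in \eqref{four}, both summands of $W\otimes P^{-1}$ have degree at least $2$. Then $W\otimes P^{-1}$ is globally generated and has $H^1=0$. Its rank exceeds $\dim E$, so its nowhere vanishing sections form a nonempty open subset of $H^0(E,W\otimes P^{-1})$. Each such section gives an exact sequence
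\begin{equation}\label{seq}
0\to P\to W\to P^{-1}\det W\to0.
\end{equation}
Since $Y$ and $Y'$ are affine, we can choose
\begin{enumerate}[\hskip 2.2mm\rm(a)]
\item a nowhere vanishing section of $W\otimes P^{-1}$ for each $W$ in \eqref{four};
\item splittings of the pullbacks of the resulting sequences \eqref{seq}, to $Y$ for the first two bundles and to $Y'$ for the last two;
\item sections of the torsors $Y\times_EY'\to Y$ and $Y\times_EY'\to Y'$.
\end{enumerate}
These choices give an isomorphism
\[
\alpha\colon X_D=Y\times_EV\;\cong\; Y\times_E(P\oplus P^{-1}N^{-1})\;\cong\; Y\times_E(N'\oplus R)\;\cong\; Z,
\]
where the first two steps use (a) and (b), and the last uses (c). Symmetrically, we get $\alpha'\colon X_{D'}\to Z$. Then $\theta:=\alpha'^{-1}\alpha$ is the required isomorphism.
\end{proof}

Lemmas \ref{heis} and \ref{iso} already show that $\Aut(X_D)$ is not Jordan. The next lemma places the finite groups in the identity component.

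\begin{lemma}\label{conn}
Every automorphism $g$ of a triple $D$ over a translation $\tau_t$ acts on $X_D$ as an element of $\Aut(X_D)^0$.
\end{lemma}

\begin{proof}
Put $D_u=\tau_u^*D$. Translations preserve degrees, so we can fix one line bundle $P$ that serves in the proof of Lemma \ref{iso} for all the pairs $(D,D_u)$. We call the isomorphisms $\theta$ obtained there with this $P$ {\it standard}.

We first show that every standard $\theta$ for the pair $(D,D)$ lies in $\Aut(X_D)^0$. The class of $\theta$ modulo $\Aut(X_D)^0$ does not depend on the choices. Indeed, when (a) is fixed, the choices (b) and (c) range over affine spaces, and the line through two of them gives a family. Any two choices (a) lie in an open subset $U$ of an affine line consisting of such choices. The corresponding sequences \eqref{seq} on $U\times E$ split over the affine variety $U\times Y$, and this again gives a family.

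We may therefore make the same choices for $\alpha$ and $\alpha'$. Then $\theta=\alpha^{-1}\sigma\alpha$, where $\sigma$ interchanges the first two factors of $Z=Y\times_EY\times_ER$. Affine combinations make sense in the fibers of $Y\to E$, and
\[
(y,y',\rho)\mapsto\big(\lambda y+(1-\lambda)y',\ \mu y+(1-\mu)y',\ \rho\big),\qquad\lambda\neq\mu,
\]
is a family of automorphisms of $Z$ containing both the identity and $\sigma$. Hence $\theta\in\Aut(X_D)^0$.

Next, we construct standard isomorphisms $\theta_u\colon X_D\to X_{D_u}$ depending algebraically on $u$. Let $U\subset E$ be an affine open set containing $0$ and $t$. Pull $D$ back to $U\times E$ by the second projection and by the addition map. The fibers of these pullbacks over $u\in U$ are $D$ and $D_u$. Both pullbacks of $Y$ are isomorphic to $U\times Y$ as varieties, so they are affine.

Form the four bundles \eqref{four} on $U\times E$. Since $H^1$ vanishes on the fibers, the direct images of $W\otimes P^{-1}$ on $U$ are locally free and commute with base change. As $U$ is affine, choices (a) made at $u=0$ and $u=t$ extend to sections on $U\times E$. The zero loci of these sections project to closed subsets of $U$ missing $0$ and $t$, and we remove those subsets from $U$. The new $U$ is still affine, so the choices (b) and (c) can be made over all of it. This gives the required $\theta_u$.

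Let $\pi_u\colon X_{D_u}=\tau_u^*X_D\to X_D$ be the projection, which is an isomorphism. Then $\varphi_u:=\pi_u\theta_u$, $u\in U$, is a family of automorphisms of $X_D$. We have shown that $\varphi_0=\theta_0$ lies in $\Aut(X_D)^0$, so $\varphi_t$ does too.

Finally, $g$ defines an isomorphism of triples $\iota\colon D\to D_t$ over the identity of $E$, with $g=\pi_t\iota$ on $X_D$. Transporting the choices by $\iota$, we see that $\iota^{-1}\theta_t$ is standard for $(D,D)$. So $g^{-1}\varphi_t=\iota^{-1}\theta_t$ lies in $\Aut(X_D)^0$, and therefore $g$ does.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{aff}}]
Take $X=X_{D_2}$. By Lemma \ref{iso}, $X\cong X_{D_\ell}$ for every prime $\ell$. By Lemmas \ref{heis} and \ref{conn}, $\Aut(X)^0$ contains a nonabelian group of order $\ell^3$. Every abelian subgroup of that group has index at least $\ell$.
\end{proof}

\begin{corollary}
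For every $n\geqslant4$, there is a smooth irreducible affine variety $X_n$ of dimension $n$ such that $\Aut(X_n)^0$ is not Jordan.
\end{corollary}

\begin{proof}
Take $X_n=X\times\mathbf A^{n-4}$.
\end{proof}

\subsection*{5.\;Transformation groups of complex and Riemannian manifolds}
The bounds obtained in \cite{P3} for the following groups are doubly exponential in $n^2$. Theorem \ref{main} removes one exponential.

\begin{theorem}\label{man}
Let $M$ be a connected manifold.
\begin{enumerate}[\hskip 2.2mm\rm(i)]
\item If $M$ is a complex manifold of complex dimension $n$, either compact or Kobayashi hyperbolic, then $J_{\Aut(M)^0}\leqslant60^{\fl{n(n+2)/3}}$.
\item If $M$ is a Riemannian manifold of dimension $n$, then $J_{{\rm Iso}(M)^0}\leqslant60^{\fl{n(n+1)/6}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
These groups are Lie groups; see \cite{Ko}. Let $K$ be a maximal compact subgroup. The $K$-stabilizer of a point acts faithfully on the tangent space, so it embeds in ${\rm U}(n)$ in case (i) and in ${\rm O}(n)$ in case (ii). Adding the dimension of the orbit gives $\dim K\leqslant n^2+2n$ and $\dim K\leqslant n(n+1)/2$ respectively. Now apply Theorem \ref{main}.
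\end{proof}

\subsection*{6.\;Concluding remarks}
Unlike the bounds of Corollary \ref{max} and Theorem \ref{ag}, those of Theorem \ref{man} are not claimed to be optimal.

We also do not know whether the dimension in Theorem \ref{aff} is the least possible. Our variety is birational to $E\times\mathbf P^3$. By \cite{BZ}, an irreducible quasiprojective variety of dimension at most $3$ has a Jordan automorphism group, except possibly when it is birational to the product of an elliptic curve and $\mathbf P^2$. This leaves the following

\begin{problemnonumber}
Is $\Aut(X)$ Jordan for every quasiprojective variety $X$ birational to $E\times\mathbf P^2$, where $E$ is an elliptic curve?
\end{problemnonumber}

\end{document}
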